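\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\g{\gamma}
\def\A{\mathbf A}
\def\I{\mathbf I}
\def\M{\mathcal M}

\begin{document}

\title{On the Lie integrability of the Chaplygin ball in the Brun field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Chaplygin ball in the Brun field has a complete set of commuting vector fields in the absolute space. Such a set exists if and only if the field vanishes, two moments of inertia coincide, or the problem is holonomic. In all other cases the reduced system is integrable but the motion of the orientation is not, whatever change of time is made. This answers a question left open by Tsiganov.
\end{abstract}

\section{Introduction}

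The Chaplygin ball is a rigid ball with its centre of mass at the geometric centre, rolling without slipping on a horizontal plane \cite{ch}. Let $\I=\mathrm{diag}(I_1,I_2,I_3)>0$ be its inertia tensor, let $d$ be its mass times the square of its radius, and put $\A=(\I+d)^{-1}$. We also allow $d=0$, which gives a rigid body with a fixed point.

All vectors are written in the principal axes. The vectors $\alpha,\beta,\g$ form an orthonormal frame fixed in space, with $\g$ vertical. The angular velocity $\omega$ and the angular momentum $M$ about the contact point are related by
\begin{equation}\label{om}
M=\A^{-1}\omega-d(\g,\omega)\g,\qquad (\g,\omega)=\frac{(\A\g,M)}{g^2},\qquad g=\sqrt{1-d(\g,\A\g)}>0 .
\end{equation}
In the Brun potential $U=\frac c2(\g,\I\g)$, $c\in\mathbb R$, the equations of motion
\begin{equation}\label{eq}
\dot\alpha=\alpha\times\omega,\quad \dot\beta=\beta\times\omega,\quad \dot\g=\g\times\omega,\quad \dot M=M\times\omega+c\,\g\times\I\g
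\end{equation}
define a vector field $X$ on $\M=SO(3)\times\mathbb R^3$. It has three integrals \cite{koz85}
\[
f_1=\frac12(M,\omega)+U,\qquad f_2=\frac12M^2-\frac{c\,(\g,\A\g)}{2\det\A},\qquad f_3=(\g,M).
\]
The equations for $\g$ and $M$ form a closed system on $\hat\M=S^2\times\mathbb R^3$. It is Hamiltonian in the time $\tau$ given by $\mathrm d\tau=\mathrm dt/g$ \cite{bm}, and so it is Liouville integrable in this time.

For the free ball, $c=0$, Duistermaat \cite{du} and Tsiganov \cite{ts} constructed commuting vector fields on the unreduced space. Tsiganov also tried to extend the construction to $c\neq0$ \cite[Section 3.1]{ts}. He reduced the search for the missing field to an equation for a function $s(\g,M)$, which he left unsolved. Up to a constant factor it reads
\begin{equation}\label{coh}
\frac{\mathrm ds}{\mathrm d\tau}=\g_1\g_2\g_3 .
\end{equation}
Our aim is to settle this problem, with no restriction on the form of the fields or on the change of time.

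\subsection{The Lie integrability theorem and the main result}

The Lie theorem, in the form used in \cite{koz13,ts}, requires $n-k$ integrals of a system of dimension $n$, together with $k$ independent fields that are tangent to their level sets, include the given field and span a solvable Lie algebra. The Abelian case is integrability in the sense of Bogoyavlenskij \cite{bog}.

We say that $X$ is \emph{integrable after a change of time} on an invariant manifold $\mathcal W$ of dimension $n$ if, for some $k$ and some smooth function $\mu>0$, there are smooth fields $u_1=\mu X,u_2,\dots,u_k$ and smooth functions $\phi_1,\dots,\phi_{n-k}$ on $\mathcal W$ such that
\begin{equation}\label{def}
[u_i,u_l]=0,\qquad u_i\phi_l=0,
\end{equation}
and both $u_1\wedge\dots\wedge u_k$ and $\mathrm d\phi_1\wedge\dots\wedge\mathrm d\phi_{n-k}$ are nonzero on a dense set.

\begin{theorem}
Put $V=(I_2-I_1)(I_3-I_1)(I_3-I_2)$. The field $X$ is integrable on $\M$ after a change of time if and only if
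\[
c\,d\,V=0 .
\]
If $cdV\ne0$, the following statements also hold.
\begin{enumerate}
\item No change of time makes $X$ integrable on an invariant open subset of $\M$ that meets the level $f_3=0$, or on a manifold $\{f_3=j,\ f_1>h_0\}$ with arbitrary $j$ and $h_0$.
\item There is an open set $\mathcal U\subset\M$, fibred into three-tori on which $f_1,f_2,f_3$ are constant, which contains a dense subset of the level $f_3=0$ and meets every level of $f_3$. Each torus of a dense family in $\mathcal U$ carries both closed and nonclosed trajectories, and admits no frame $\mu X,u_2,u_3$ spanning a three-dimensional Lie algebra, solvable or not.
\item Equation \eqref{coh} has an analytic solution on almost every torus of $\mathcal U$. On a residual set of these tori it has no solution even in $L^1$.
\end{enumerate}
\end{theorem}

It is known that integrability of a reduced non-Hamiltonian system need not survive reconstruction. Zung \cite{zung} gave a model example, and Fass\`o, Garc\'ia-Naranjo and Giacobbe \cite{fgg} related the question to the existence of commuting lifts.

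Testing integrability by averages over resonant tori goes back to Poincar\'e. Motonaga and Yagasaki \cite{my} developed this method for fields and integrals that are analytic in a small parameter. For the free Chaplygin ball, resonant tori were used to obstruct Hamiltonization in the original time \cite{bbm} and to study the drift of the contact point \cite{bkm}.

The obstruction found here holds for each fixed value of the parameters, in the smooth category and for every change of time. The main new step is Proposition~\ref{key}, which proves that the resonant averages do not vanish.

\section{Vector fields in the absolute space}

\subsection{Commutation relations}

According to Borisov and Mamaev \cite{bm}, the formulae
\begin{equation}\label{poi}
\g'=g\,\g\times\partial_MF,\qquad M'=g\bigl(M-d(\g,\omega)\g\bigr)\times\partial_MF+g\,\g\times\partial_\g F
\end{equation}
give the Hamiltonian field of a function $F$ for a Poisson structure on $\hat\M$. Its symplectic leaves are the levels of $f_3$. Let $\hat v_1,\hat v_2$ be the fields of $f_1,f_2$. We have $\partial_Mf_1=\omega$ and $\partial_\g f_1=d(\g,\omega)\omega+c\I\g$, so $\hat v_1$ is the projection of $gX$. Since $f_2$ is an integral, $f_1$ and $f_2$ are in involution and $[\hat v_1,\hat v_2]=0$.

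Define three analytic fields $v_i$ on $\M$ by
\[
v_iz=z\times\Omega_i\quad(z=\alpha,\beta,\g),\qquad i=1,2,3,
\]
\[
v_iM=M\times\Omega_i+gF_i\quad(i=1,2),\qquad v_3M=0,
\]
where
\[
\Omega_1=g\omega,\quad \Omega_2=g\A^{-1}\omega,\quad\Omega_3=\g,\qquad F_1=c\,\g\times\I\g,\quad F_2=-\frac{c\,\g\times\A\g}{\det\A}.
\]
By \eqref{om} and \eqref{poi}, $v_1=gX$ and $v_2$ project to $\hat v_1$ and $\hat v_2$. The field $v_3$ generates the rotations about the vertical. At $c=0$ the fields $v_1,v_2$ are, up to a constant factor, those of \cite[Section 8]{du}.

\begin{prop}\label{comm}
The fields $v_1,v_2,v_3$ annihilate $f_1,f_2,f_3$, and
\begin{equation}\label{br}
[v_1,v_3]=[v_2,v_3]=0,\qquad [v_1,v_2]=\kappa\,v_3,
\end{equation}
where $\kappa=\kappa_0\,\g_1\g_2\g_3$ and $\kappa_0=c\,d\,V\det\A$.
\end{prop}

\begin{proof}
Only the last relation needs a calculation. The field $[v_1,v_2]$ projects to zero, so it equals $\kappa v_3$ for some function $\kappa$. Applying it to $\alpha$ and $\beta$ gives
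\[
\kappa=(\g,\ v_1\Omega_2-v_2\Omega_1+\Omega_1\times\Omega_2).
\]
At $c=0$ both $v_1$ and $v_2$ annihilate $(\alpha,M)$, whereas $v_3$ does not. Hence the terms independent of $c$ cancel, and
\[
\kappa=g^2\bigl[(F_1,\partial_M)(\g,\A^{-1}\omega)-(F_2,\partial_M)(\g,\omega)\bigr].
\]
Now use \eqref{om} and $(\g,F_1)=(\A\g,F_2)=0$. We obtain
\[
\kappa=d(\A\g,F_1)=cd\,\det(\A\g,\g,\A^{-1}\g)=cd\,V\det\A\;\g_1\g_2\g_3 .\qedhere
\]
\end{proof}

This proves the ``if'' part of the theorem. Indeed, suppose that $\I$ is not scalar. Then $\det(\g,\omega,\A^{-1}\omega)\ne0$ on a dense set. There the three fields $v_i$ are independent, and so are the gradients $\omega,M,\g$ of the $f_i$ with respect to $M$. If $\I$ is scalar, then $\dot\omega=0$. In that case \eqref{def} holds with $k=1$ and the five integrals $\omega_1,\omega_2,\omega_3,(\omega,\alpha),(\omega,\g)$.

\begin{rem}
By \eqref{br}, the field $v_2-\kappa_0s\,v_3$ with $s=s(\g,M)$ commutes with $v_1$ whenever $s$ solves \eqref{coh}. For every $c$ the precession angle can be found from the reduced motion by one quadrature. What fails for $cdV\neq0$ is the existence of the symmetry fields.
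\end{rem}

\subsection{Resonant tori}

Let $\hat N\subset\hat\M$ be a connected component of a level set of $f_1,f_2,f_3$ on which their differentials are independent. It is a two-torus. On $\hat N$ and the neighbouring tori there are analytic angles $\theta$ in which $\hat v_1$ and $\hat v_2$ are constant on each torus. Let $\nu$ be the frequency vector of $\hat v_1$ and $\rho$ the ratio of its components.

The preimage $N\subset\M$ of $\hat N$ is a trivial circle bundle. To see this, note that the leaf $f_3=j$ is diffeomorphic to $TS^2$, where the zero section has self-intersection $\pm2$. The torus $\hat N$ has trivial normal bundle in the leaf, so the map $\g:\hat N\to S^2$ has degree zero. The bundle $N$ is the pull-back of $SO(3)\to S^2$ by this map.

So we can choose an angle $\psi$ on $N$ with $v_3\psi=1$. The functions $\eta_i=v_i\psi$ are defined on $\hat N$, and
\begin{equation}\label{eta}
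\kappa=\hat v_1\eta_2-\hat v_2\eta_1 .
\end{equation}
In particular, $\kappa$ has zero mean with respect to $\mathrm d\theta$.

Suppose that $\hat N$ is resonant, and let $T$ be the common period of the trajectories of $\hat v_1$. Consider the two functions of the initial point
\[
\Phi=\int_0^T\g_1\g_2\g_3\,\mathrm d\tau,\qquad \Psi=\int_0^T\eta_1\,\mathrm d\tau .
\]
We call $\hat N$ and $N$ \emph{secular} if $\Phi\not\equiv0$. The time $T$ map $\varphi^T$ of $v_1$ on $N$ is $\psi\mapsto\psi+\Psi$. From \eqref{eta},
\begin{equation}\label{shear}
\hat v_2\Psi=-\kappa_0\Phi,\qquad \mathrm D\varphi^Tv_2=v_2-\kappa_0\Phi\,v_3,\qquad \mathrm D\varphi^Tv_3=v_3 .
\end{equation}

\begin{prop}\label{obs}
Let $\kappa_0\neq0$.
\begin{enumerate}
\item A secular torus $N$ carries both closed and nonclosed trajectories. It admits no frame $\mu X,u_2,u_3$ spanning a three-dimensional Lie algebra.
\item Let $\mathcal W$ be an invariant open subset of $\M$ or of a level of $f_3$. Suppose that secular tori on which $\mathrm d(\rho|_{\mathcal W})\neq0$ are dense in some nonempty open subset of $\mathcal W$. Then no change of time makes $X$ integrable on $\mathcal W$.
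\end{enumerate}
\end{prop}

\begin{proof}
(1) A trajectory is closed exactly when $\Psi\in2\pi\mathbb Q$, and $\Psi$ is not constant by \eqref{shear}.

Suppose that the frame exists. In it the differential of the flow of $\mu X$ is $\exp(-t\,\mathrm{ad}\,\mu X)$, the same matrix at every point. Since $N$ is compact, the linearized flow on $TN/\mathbb RX$ is then bounded along every forward trajectory or along none. This property does not depend on the choice of time. By \eqref{shear}, however, boundedness holds exactly where $\Phi=0$. The function $\Phi$ has zero mean and is not identically zero, so both cases occur. This is a contradiction.

(2) Suppose that \eqref{def} holds. Let $z$ be a periodic point at which the $u_i$ and the $\mathrm d\phi_l$ are independent, and let $\mathsf M$ be the monodromy operator of $u_1$ at $z$. It fixes the vectors $u_i$ and the covectors $\mathrm d\phi_l$. Therefore
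\[
\mathrm{im}(\mathsf M-1)\subset\bigcap\ker\mathrm d\phi_l=\mathrm{span}(u_i)\subset\ker(\mathsf M-1).
\]
So the operator $\mathsf P$ induced on $T_z\mathcal W/\mathbb RX$ satisfies $(\mathsf P-1)^2=0$. It is the linearized Poincar\'e map and does not depend on the choice of time.

On a secular torus, the points with $\Phi\neq0$ and $\Psi\in2\pi\mathbb Q$ are dense, by analyticity and \eqref{shear}. Such a point has $v_1$-period $mT$ for some integer $m\geq1$. Take $Y\in T_z\mathcal W$ with $\mathrm d\rho(Y)\ne0$. The vector $\mathrm D\varphi^{mT}Y-Y$ is tangent to $N$. Its projection to $\hat N$ is $mT\,\mathrm d\nu(Y)$, which is not parallel to $\nu$. Hence
\[
(\mathsf P-1)Y=a\,v_2+a'v_3,\quad a\neq0,\qquad (\mathsf P-1)^2Y=-am\kappa_0\Phi\,v_3\neq0 .
\]
These periodic points are dense in an open set. One of them therefore lies in the open dense set of independence, and we have a contradiction.
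\end{proof}

\section{Secular tori of the triaxial ball}

In this section $d>0$ and $V\neq0$. The constant $c$ is arbitrary and may be zero.

\subsection{Separation of variables at $f_3=0$}

The separation is known \cite{ch,ts15}. We recall it in the form needed below. Let $e_1<e_2<e_3$ be the numbers $1/I_i$, with the axes numbered accordingly. Put $P(w)=\prod(w-e_i)$ and $\Pi=\prod(1+de_i)$. The sphero-conical coordinates $e_1\le w_1\le e_2\le w_2\le e_3$ are defined by
\[
\sum_i\frac{\g_i^2}{w-e_i}=\frac{(w-w_1)(w-w_2)}{P(w)} .
\]
This identity gives
\[
(\g,\I\g)=w_1w_2\det\I,\qquad g^2=\frac{(1+dw_1)(1+dw_2)}{\Pi},
\]
\[
(\g_1\g_2\g_3)^2=\mathrm{const}\cdot P(w_1)P(w_2),
\]
\[
|\mathrm d\g|^2=\frac{w_2-w_1}{4}\Bigl(\frac{\mathrm dw_1^2}{P(w_1)}-\frac{\mathrm dw_2^2}{P(w_2)}\Bigr).
\]
The unit coordinate vectors $\mathbf t_k$ are parallel to $(w_k-\I^{-1})^{-1}\g$. Hence $\I^{-1}\mathbf t_k=w_k\mathbf t_k$ modulo $\g$.

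Let $f_1=h$, $f_2=f$, $f_3=0$, and write $M=m_1\mathbf t_1+m_2\mathbf t_2$. If $\omega_\perp$ is the part of $\omega$ orthogonal to $\g$, then $M=\I\omega+d\omega_\perp$, and so
\[
\omega_\perp=\sum_k\frac{w_km_k}{1+dw_k}\,\mathbf t_k,\qquad (1+dw)(M,\omega)-wM^2=\sum_k\frac{w_k-w}{1+dw_k}\,m_k^2 .
\]
Express $(M,\omega)$ and $M^2$ through $h,f,w_1,w_2$, and set $w=w_1$ or $w=w_2$. The result is
\begin{equation}\label{Q}
Q(w_1)=\frac{w_2-w_1}{1+dw_2}\,m_2^2\ge0,\qquad Q(w_2)=\frac{w_1-w_2}{1+dw_1}\,m_1^2\le0,
\end{equation}
where
\[
Q(w)=c_0w^2+\bigl(2dh-2f-c_0(\Pi-1)/d\bigr)w+2h,\qquad c_0=c\det\I .
\]
The equation $\dot\g=\g\times\omega_\perp$ now becomes
\begin{equation}\label{sep}
\frac{w_k}{\sqrt{R(w_k)}}\,\frac{\mathrm dw_k}{\mathrm d\tau}=\pm\frac{w_1w_2}{w_2-w_1},\qquad R(w)=\frac4\Pi\,P(w)(1+dw)Q(w).
\end{equation}

We call the level \emph{simple} if all roots of $R$ are simple and nonzero. Simple levels fill an open dense subset of $\{f_3=0\}$. As for any system of Liouville type, their components are regular tori.

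By \eqref{Q}, one root $r$ of $Q$ lies between $w_1$ and $w_2$. The other root $r'$ satisfies $r'\ge w_2$ if $c>0$ and $r'\le w_1$ if $c<0$. For $c=0$ we put $r'=\infty$.

The six points $e_1,e_2,e_3,-1/d,r,r'$ divide the real projective line into arcs
\[
Z_0,\ G_0,\ Z_1,\ G_1,\ Z_2,\ G_2,
\]
listed in the direction of increasing $w$. Here $R>0$ on the zones $Z_k$ and $R<0$ on the gaps $G_k$, and $w_1,w_2$ oscillate in $Z_1,Z_2$. The points $\infty$ and $0$ are placed as follows.
\begin{itemize}
\item The point $\infty$ lies in $Z_0$ if $c>0$, in $G_2$ if $c<0$, and at their common end if $c=0$.
\item The point $0$ lies in $G_0$, unless $c<0$ and $r'>0$. In that case it lies in $Z_0$.
\end{itemize}

For $k=1,2$ let $x_k=\int w\,\mathrm dw/\sqrt R$, measured from the left end of $Z_k$, and let $L_k$ be the value of $x_k$ at the right end. The inverse function $W_k(x_k)$ is analytic, even and $2L_k$-periodic. The plane $(x_1,x_2)$ covers the torus. By \eqref{sep}, the trajectories are the lines $(x_1+\xi,x_2+\xi)$, with
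\begin{equation}\label{time}
\mathrm d\tau=\Bigl(\frac1{W_1}-\frac1{W_2}\Bigr)\mathrm d\xi .
\end{equation}
After a fractional linear change with rational coefficients, we may therefore take $\rho=L_1/L_2$.

\subsection{The resonant averages}

Let $n_k$ be the number of ends of $Z_k$ that are roots of $P$.

\begin{prop}\label{key}
A torus of a simple level is secular whenever
\begin{equation}\label{res}
\frac{L_1}{L_2}=\frac{2l_1+n_1}{2l_2+n_2}
\end{equation}
for some positive integers $l_1,l_2$.
\end{prop}

\begin{proof}
We have $\g_1\g_2\g_3=\mathrm{const}\cdot p_1(x_1)p_2(x_2)$, where $p_k$ is an analytic branch of $\sqrt{|P(W_k)|}$. It changes sign each time $W_k$ reaches a root of $P$. So $p_k(x+2L_k)=(-1)^{n_k}p_k(x)$, and the Fourier frequencies $\lambda$ of $p_k$ and $p_k/W_k$ satisfy
\begin{equation}\label{lam}
\lambda L_k\in\pi\bigl(\mathbb Z+\tfrac12n_k\bigr).
\end{equation}
By \eqref{res}, some $\lambda_0>0$ satisfies \eqref{lam} for both $k$. So does every $\lambda=m\lambda_0$ with $m$ odd, and we consider only these values of $\lambda$.

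If the left end of $Z_k$ is a root of $P$, then $p_k$ is odd and we put $\mathrm{cs}_k=\sin$. Otherwise $p_k$ is even and we put $\mathrm{cs}_k=\cos$. Let $S$ be the monic polynomial proportional to $(1+dw)Q(w)$. For a real polynomial $\ell$ of degree at most one, set
\[
\mathcal I_k(\ell)=\int_{Z_k}\ell(w)\,\mathrm{cs}_k(\lambda x_k)\,\frac{\mathrm dw}{\sqrt{|S|}} .
\]
Since $p_k\,\mathrm dx_k=\mathrm{const}\cdot w\,\mathrm dw/\sqrt{|S|}$, the numbers $\mathcal I_k(w)$ and $\mathcal I_k(1)$ are the Fourier coefficients of $p_k$ and $p_k/W_k$, up to a common nonzero factor.

By \eqref{time}, $\Phi$ is proportional to the mean over $\xi$ of $p_1p_2(1/W_1-1/W_2)$. The coefficient of $e^{\mathrm i\lambda(x_1-x_2)}$ in $\Phi$ is thus a nonzero multiple of
\[
D(\lambda)=\mathcal I_1(1)\,\mathcal I_2(w)-\mathcal I_1(w)\,\mathcal I_2(1).
\]
We shall prove that $D(\lambda)\ne0$ for infinitely many $m$. We need the following elementary fact.
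\begin{quote}
$(*)$ For real $\vartheta$, the sequence $\cos(m\vartheta\pm\pi/4)$ does not tend to zero as $m\to\infty$ through odd values.
\end{quote}
Otherwise $\sin2m\vartheta\to\pm1$. The sequence $\sin6m\vartheta$ would have the same limit, because $3m$ is odd, and the opposite limit, by the triple angle formula.

\medskip\noindent\emph{Step 1. A linear relation.}
Let $b$ be the smallest root of $S$ if $c\neq0$, and let $b=-\infty$ if $c=0$. In the upper half-plane put
\[
\sigma=x+\mathrm iy=\int_b^w\frac{w\,\mathrm dw}{\sqrt R},\qquad
\chi=\frac{\cos\lambda\sigma}{\sqrt S}=\frac{\cos\lambda x\cosh\lambda y-\mathrm i\sin\lambda x\sinh\lambda y}{\sqrt S}.
\]
The function $y$ is constant on each zone, and $x$ is constant on each gap. The point $b$ is an end of $Z_0$. Hence $y=0$ on $Z_0$, and $x=0$ on the gap adjacent to $b$, which is $G_0$ for $c>0$ and $G_2$ for $c\le0$. To the right of $b$ we have $S>0$ both on this gap and on $Z_0$.

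Passing across $Z_k$, $k=1,2$, changes $\lambda x$ by $\pm\lambda L_k$ and multiplies the sign of $S$ by $(-1)^{n_k}$. By \eqref{lam}, on the parts of all three gaps to the right of $b$,
\begin{equation}\label{phase}
\sin\lambda x=0\ \text{ where } S>0,\qquad \cos\lambda x=0\ \text{ where } S<0 .
\end{equation}
It follows that $\chi$ is real on $(b,+\infty)$ outside $Z_1$ and $Z_2$.

On $Z_k$ the function $\sqrt{|S|}\,\mathrm{Im}\,\chi$ is a constant multiple of $\sin\lambda x$ if $S>0$, and of $\cos\lambda x$ if $S<0$. If the left end of $Z_k$ is a root of $P$, then $S$ keeps its sign there, and by \eqref{phase} this trigonometric factor vanishes at that end. Otherwise $S$ changes sign and the factor equals $\pm1$ there. In both cases the factor is $\pm\mathrm{cs}_k(\lambda x_k)$.

Integrate $\ell\chi$ around a large half-disc of radius $\varrho$ and take the imaginary part. Cauchy's theorem gives
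\begin{equation}\label{rel}
\mathcal K(\ell)+C_1\,\mathcal I_1(\ell)+C_2\,\mathcal I_2(\ell)=0,
\end{equation}
with $C_1,C_2$ independent of $\ell$. Here $\mathcal K(\ell)$ is the imaginary part of the integral over the semicircle and, if $c\ne0$, over the segment $[-\varrho,b]$.

\medskip\noindent\emph{Step 2. The contribution of $w=\infty$.}
We claim that
\begin{equation}\label{K}
\mathcal K(w)\neq0,\qquad \mathcal K(1)/\mathcal K(w)\to0
\end{equation}
as $m\to\infty$ through all odd values if $c\le0$, and along a subsequence if $c>0$.

Let $c=0$. Then $S$ is quadratic and $\sigma^2=\sigma_0/w+O(w^{-2})$ with $\sigma_0\neq0$. So $\chi$ is holomorphic at infinity, with real Laurent coefficients. Only the residue contributes to $\mathcal K$. This gives $\mathcal K(1)=\pi$ and $\mathcal K(w)=\mathrm{const}-\pi\sigma_0\lambda^2/2$, which proves \eqref{K}.

Let $c\neq0$. Near infinity $\ell\chi$ is a series in half-integer powers of $w$ with real coefficients. As $\varrho\to\infty$, the semicircle removes the divergent term of order $\varrho^{1/2}$ and contributes nothing else. Thus, up to sign, $\mathcal K(\ell)$ is the Hadamard finite part of
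\[
\int_{-\infty}^b\ell(w)\cos\lambda\sigma\,\frac{\mathrm dw}{\sqrt{|S|}} .
\]
Since $b<0$, the variable $t=|\sigma|$ increases from $0$ to a finite limit $\delta$ as $w$ goes from $b$ to $-\infty$. The function $w(t)$ has a simple pole at $\delta$. Therefore
\[
\frac{|\mathrm dw|}{\sqrt{|S|}}=\frac{a_0(t)\,\mathrm dt}{\sqrt{\delta^2-t^2}},\qquad
\frac{w\,|\mathrm dw|}{\sqrt{|S|}}=\frac{C\,\mathrm dt}{(\delta^2-t^2)^{3/2}}+\frac{a_1(t)\,\mathrm dt}{\sqrt{\delta^2-t^2}},
\]
with bounded $a_0,a_1$ and a constant $C\neq0$. Also $\cos\lambda\sigma$ equals $\cos\lambda t$ for $c>0$ and $\cosh\lambda t$ for $c<0$.

Integration by parts gives
\[
\mathrm{f.p.}\int_0^\delta\frac{\cos\lambda t\,\mathrm dt}{(\delta^2-t^2)^{3/2}}
=\frac\lambda{\delta^2}\int_0^\delta\frac{t\sin\lambda t\,\mathrm dt}{\sqrt{\delta^2-t^2}}
=\frac{\pi\lambda}{2\delta}\,\mathrm J_1(\lambda\delta).
\]
With $\cosh$ in place of $\cos$ the result is $-\frac{\pi\lambda}{2\delta}\mathrm I_1(\lambda\delta)$. Here $\mathrm J_n$ and $\mathrm I_n$ are the Bessel and modified Bessel functions. Their standard asymptotics give, with $C'\neq0$,
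\[
\begin{array}{lll}
c>0:&\mathcal K(1)=O(1),&\mathcal K(w)=C'\lambda^{1/2}\cos(\lambda\delta+\pi/4)+O(1),\\[3pt]
c<0:&\mathcal K(1)=O(\lambda^{-1/2}e^{\lambda\delta}),\quad&\mathcal K(w)\sim C'\lambda^{1/2}e^{\lambda\delta}.
\end{array}
\]
Together with $(*)$, this proves \eqref{K}.

\medskip\noindent\emph{Step 3. The contribution of $w=0$.}
We claim that
\begin{equation}\label{I}
\mathcal I_1(1)\neq0,\qquad \mathcal I_1(w)/\mathcal I_1(1)\to0
\end{equation}
as $m\to\infty$ through all odd values if $0\in G_0$, and along a subsequence if $0\in Z_0$.

Continue $x_1(w)$ from $Z_1$ into the upper half-plane. This is a Schwarz--Christoffel map. The image of the real line turns left through a right angle at each of the six division points, and turns back at $w=0$. The images of $Z_1,G_1,Z_2,G_2,Z_0$ start by running right, up, left, down and right, respectively. There are two cases.
\begin{itemize}
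\item If $0\in G_0$, the image of $G_0$ rises to $x_1(0)$ and then descends to the origin.
\item If $0\in Z_0$, the image of $Z_0$ runs right to $x_1(0)$ and returns to the left. The image of $G_0$ then descends to the origin.
\end{itemize}
A closed half-neighbourhood of $w=0$ covers a whole disc around $x_1(0)$. By the maximum principle, $x_1(0)$ lies strictly below the image of $Z_2$ and strictly to the left of the image of $G_1$. So the half-plane is mapped conformally onto a polygon with a slit. The tip of the slit is
\[
x_1(0)=x_*+\mathrm iy_*,\qquad y_*>0,
\]
with $x_*=0$ in the first case and $0<x_*<L_1$ in the second.

The polygon contains the rectangle $(0,L_1)\times(0,y_*)$. The closure of this rectangle does not contain the image of $\infty$, which lies to the left of the slit in the first case and above it in the second.

By reflection, $W_1$ is holomorphic in the strip $|\mathrm{Im}\,x_1|<y_*$ and has no zeros there. On the upper boundary it is analytic and nonzero, except at the points $\pm x_*+\mathrm iy_*$ modulo $2L_1$. The zeros of $P(W_1)$ occur only at vertices of the polygon and their reflections, and they are double. Hence $p_1$ and $p_1/W_1$ are analytic wherever $W_1$ is, in the closed upper half of the strip.

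At the tip put $\zeta=\mathrm i(x_1-x_*-\mathrm iy_*)$. Then $W_1$ is an analytic function of $\zeta^{1/2}$, and $\zeta\sim\mathrm iW_1^2/(2\sqrt{R(0)})$. Consequently
\[
p_1=\mathrm{const}+O(\zeta^{1/2}),\qquad \frac{p_1}{W_1}=B\zeta^{-1/2}+O(1),\qquad B^2=\pm\frac{\mathrm iP(0)}{2\sqrt{R(0)}}\neq0 .
\]
Now move the contour of the Fourier integrals with kernel $e^{\mathrm i\lambda x_1}$ upwards, with loops around the singular points (Darboux's method \cite{olver}). We get
\[
\mathcal I_1(w)=O(\lambda^{-3/2}e^{-\lambda y_*}),\qquad
|\mathcal I_1(1)|=C''\lambda^{-1/2}e^{-\lambda y_*}\bigl(|\Theta|+o(1)\bigr),\quad C''>0 .
\]
In the first case there is one singular point per period, and $\Theta=1$.

In the second case there are two. The function $p_1/W_1$ is real on the real axis and is even or odd. So the two contributions are proportional to $Be^{\mathrm i\lambda x_*}$ and to plus or minus its complex conjugate. Here $R(0)>0$, so $B^2$ is purely imaginary and $\Theta=\cos(\lambda x_*\pm\pi/4)$. Together with $(*)$, this proves \eqref{I}.

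\medskip\noindent\emph{Step 4. Conclusion.}
The case $0\in Z_0$ occurs only for $c<0$. So at most one of \eqref{K} and \eqref{I} requires a subsequence, and both hold along a common sequence.

Suppose that $D(\lambda)=0$ for a large $\lambda$ of this sequence. Then $\mathcal I_1(\ell)=\mathcal I_2(\ell)=0$ for some real $\ell=\ell_0+\ell_1w\neq0$, and $\mathcal K(\ell)=0$ by \eqref{rel}. Now \eqref{K} gives $|\ell_1|\le|\ell_0|/2$, while \eqref{I} gives $|\ell_0|\le|\ell_1|/2$. Hence $\ell=0$, a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\paragraph{The level $f_3=0$.}
We first show that $\rho=L_1/L_2$ is nowhere locally constant. It is analytic in each of the regions into which the lines $r=e_i$ and $r'=e_i$ divide the set of possible values of the roots.
\begin{itemize}
\item If $c>0$, in each region we can let $r'\to e_3$ with $r$ fixed. Then $L_2\to\infty$ while $L_1$ stays bounded.
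\item If $c<0$, we can let $r'\to e_1$. Then $L_1\to\infty$ while $L_2$ stays bounded.
\item If $c=0$, we fix $h$ and vary $f$, so that $r$ varies. The polygon of Step 3 closes up, so $L_2-L_1=\int_{Z_0}|w|\,\mathrm dw/\sqrt R>0$. As $r\to e_2$ this integral stays bounded and $L_1\to\infty$. Hence $\rho<1$ and $\rho\to1$.
\end{itemize}
So $\mathrm d\rho\ne0$ on an open dense set of simple levels. The numbers \eqref{res} are dense in $(0,\infty)$. By Proposition~\ref{key}, secular tori are dense in the level $f_3=0$. For $c=0$ they are dense at each fixed $h>0$.

\paragraph{Continuation.}
Consider an analytic family of regular tori over a manifold $\mathcal D$, where $c$ may be one of the parameters. Suppose that secular tori are dense in a submanifold $\mathcal D_0$, and that $\mathrm d(\rho|_{\mathcal D_0})\neq0$ at some point. Then secular tori are dense in a neighbourhood of this point in $\mathcal D$.

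Indeed, take a small coordinate cube with $\rho$ as the first coordinate. A dense set of the slices $\rho=\mathrm{const}$ near the given point contain a secular torus. Each such slice is connected and consists of resonant tori. On it $\Phi$ is analytic in the angles and the parameters, and is not identically zero. So secular tori are dense in the slice.

Now let $cdV\neq0$. Take the zero area tori as $\mathcal D_0$ and all neighbouring tori as $\mathcal D$. We obtain an open set $\mathcal U_0\subset\M$ that contains a dense subset of $\{f_3=0\}$. In $\mathcal U_0$ we have $\mathrm d\rho\neq0$, and secular tori are dense.

\paragraph{The other levels of $f_3$.}
Fix $j$ and substitute $M=\tilde M/\varepsilon$. Up to a constant factor in time, the motion on $\{f_1=\varepsilon^{-2},\ f_3=j\}$ becomes the motion with field constant $c\varepsilon^2$, energy $1$ and area constant $j\varepsilon$.

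Near a simple level at $\varepsilon=0$, its tori form an analytic family with parameters $\varepsilon$ and $\tilde f=\varepsilon^2f$. At $\varepsilon=0$ they are zero area tori of the free ball. Apply continuation with $\mathcal D_0=\{\varepsilon=0\}$. It gives an open subset of the level $f_3=j$, containing all sufficiently large energies, in which $\partial\rho/\partial f\neq0$ and secular tori are dense.

A further continuation in $j$ gives an open set $\mathcal U_j\subset\M$ with the same properties. Let $\mathcal U$ be the union of $\mathcal U_0$ and all the $\mathcal U_j$.

\paragraph{Statements 1 and 2.}
An open set that meets $\{f_3=0\}$ also meets $\mathcal U_0$. So both statements follow from Proposition~\ref{obs}. The ``only if'' part of the theorem is statement 1 applied to $\M$ itself.

\paragraph{Statement 3.}
Work in a local family of tori of $\mathcal U$. Let $\Gamma_{\mathbf n}$, $\mathbf n\in\mathbb Z^2$, be the Fourier coefficients of $\g_1\g_2\g_3$ in the angles $\theta$. Equation \eqref{coh} means that
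\[
\mathrm i(\mathbf n,\nu)\,s_{\mathbf n}=\Gamma_{\mathbf n}.
\]
By \eqref{eta}, $\Gamma_0=0$. Since $\mathrm d\rho\neq0$, the vector $\nu$ is Diophantine on almost every torus. The $\Gamma_{\mathbf n}$ decay exponentially, so on these tori there is an analytic solution.

For each positive integer $m$, consider the tori on which $|\Gamma_{\mathbf n}|>m|(\mathbf n,\nu)|$ for some $\mathbf n$. This set is open. It contains every secular torus, so it is dense. On the residual intersection of these sets the equations for $s_{\mathbf n}$ have no bounded solution. Hence \eqref{coh} has no solution in $L^1$ there. \qed

\begin{rem}
On a Diophantine torus the fields $v_1$, $v_2-\kappa_0sv_3$, $v_3$ commute, and the motion of the ball is quasi-periodic in the time $\tau$. Arbitrarily close to it in $\mathcal U$ there are tori on which the flow is not even topologically orbit equivalent to a linear flow. On those tori the initial phase decides whether the orientation of the ball is periodic.
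\end{rem}

\section{Possible generalisations}

The criterion $cdV=0$ is complete, but the description of the secular tori is not. We have proved their density near an open dense part of the level $f_3=0$ at all energies, and in an open part of every other level at high energy. We have not proved that they are dense in the whole of $\M$. This would require an analogue of Proposition~\ref{key} for $f_3\neq0$, where the separation \eqref{sep} is not available. The motion of the contact point, which is the other problem raised in \cite{ts}, is not treated here.

\begin{thebibliography}{99}

\bibitem{bog} O.I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, \emph{Comm. Math. Phys.} 196 (1998), 19--51.

\bibitem{bbm} A.V. Bolsinov, A.V. Borisov, I.S. Mamaev, Hamiltonization of non-holonomic systems in the neighborhood of invariant manifolds, \emph{Regul. Chaotic Dyn.} 16 (2011), 443--464.

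\bibitem{bkm} A.V. Borisov, A.A. Kilin, I.S. Mamaev, The problem of drift and recurrence for the rolling Chaplygin ball, \emph{Regul. Chaotic Dyn.} 18 (2013), 832--859.

\bibitem{bm} A.V. Borisov, I.S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, \emph{Math. Notes} 70 (2001), 720--723.

\bibitem{ch} S.A. Chaplygin, On a ball's rolling on a horizontal plane (1903), English translation in \emph{Regul. Chaotic Dyn.} 7 (2002), 131--148.

\bibitem{du} J.J. Duistermaat, Chaplygin's sphere, arXiv:math/0409019.

\bibitem{fgg} F. Fass\`o, L.C. Garc\'ia-Naranjo, A. Giacobbe, Quasi-periodicity in relative quasi-periodic tori, arXiv:1411.7976.

\bibitem{koz85} V.V. Kozlov, On the integration theory of equations of nonholonomic mechanics (1985), English translation in \emph{Regul. Chaotic Dyn.} 7 (2002), 161--176.

\bibitem{koz13} V.V. Kozlov, The Euler--Jacobi--Lie integrability theorem, \emph{Regul. Chaotic Dyn.} 18 (2013), 329--343.

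\bibitem{my} S. Motonaga, K. Yagasaki, Obstructions to integrability of nearly integrable dynamical systems near regular level sets, arXiv:2109.05727.

\bibitem{olver} F.W.J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{ts} A.V. Tsiganov, On the Lie integrability theorem for the Chaplygin ball, arXiv:1312.1055.

\bibitem{ts15} A.V. Tsiganov, On integrable perturbations of some nonholonomic systems, \emph{SIGMA} 11 (2015), 085.

\bibitem{zung} N.T. Zung, Torus actions and integrable systems, in \emph{Topological Methods in the Theory of Integrable Systems}, Cambridge Scientific Publishers, 2006.

\end{thebibliography}

\end{document}
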